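\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand*{\nn}{\mathbb{N}}
\newcommand*{\zz}{\mathbb{Z}}
\newcommand*{\from}{\colon}
\newcommand*{\pv}[1]{\mathsf{#1}}
\newcommand*{\pvo}[1]{\overline{\mathsf{#1}}}
\newcommand*{\Om}[2]{\overline{\Omega}_{#1}\pv{#2}}
\newcommand*{\green}[1]{\mathcal{#1}}
\newcommand*{\bsigma}{\boldsymbol{\sigma}}
\newcommand*{\ltr}[1]{\mathtt{#1}}
\newcommand*{\hol}{\operatorname{Hol}}
\newcommand*{\exc}{\operatorname{exc}}
\newcommand*{\card}{\operatorname{Card}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
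\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sch\"utzenberger groups of irreducible shift spaces]{Sch\"utzenberger groups of irreducible shift spaces: geometric model and freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An irreducible shift space $X$ determines a maximal subgroup $G(X)$
  of a free profinite semigroup, its \emph{Sch\"utzenberger group}.
  This group has so far been computed only for sofic and for minimal
  shift spaces. We treat the general case. We show that every maximal
  subgroup of a finitely generated free profinite semigroup is an
  inverse limit of profinite fundamental groups of finite automata.
  For $G(X)$, Rauzy graphs cannot take the place of these automata,
  which solves a problem of Almeida and Costa. Our main theorem states
  that $G(X)$ is a free profinite group of rank $\aleph_0$ whenever
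  the graph of asymptotic relations between the doubly transitive
  points of $X$ has enough edges. It applies to all non-periodic coded
  systems, to all nontrivial irreducible hereditary shift spaces, and
  to the support of every ergodic process that is not bilaterally
  deterministic. We also prove that if $X$ has a growing S-adic
  representation of finite alphabet rank, then $G(X)$ is either
  finitely generated or free of rank $\aleph_0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about subgroups of free profinite semigroups
comes from symbolic dynamics. Almeida~\cite{Alm05,Alm07} attached to
each irreducible shift space $X$ a regular $\green J$-class $J(X)$ of
the free profinite semigroup over its alphabet. The maximal subgroups
of $J(X)$ are all isomorphic to one profinite group $G(X)$, the
\emph{Sch\"utzenberger group} of $X$. This group is
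projective~\cite{RS08} and is invariant under flow
equivalence~\cite{CS21}.

Two families of shift spaces have been investigated. Answering a
question of Margolis, Steinberg~\cite{Ste10} proved that $G(X)$ is
free of rank $\aleph_0$ when $X$ is a full shift on at least two
letters. Costa and Steinberg~\cite{CS11} extended this to
non-periodic irreducible sofic shift spaces. For minimal shift spaces,
Almeida and Costa found presentations in the substitutive
case~\cite{AC13}, and showed that $G(X)$ is always the inverse limit
of the profinite completions of the fundamental groups of the Rauzy
graphs~\cite{AC16}. Almeida, Costa and Goulet-Ouellet~\cite{ACG1,ACG2}
have since developed an approach through primitive S-adic
representations, which yields sharp bounds for the rank of $G(X)$.

As noted in~\cite{ACG1}, the group has not been computed outside these
two families. The arguments for sofic shift spaces need the language
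of $X$ to be recognizable. Those for minimal shift spaces need the
$\green H$-classes of $J(X)$ to be determined by infinite words.
Whether the description by Rauzy graphs holds for all irreducible
shift spaces was left as an open problem in~\cite{AC16}. The purpose
of this paper is to develop a theory for arbitrary irreducible shift
spaces, and to identify a dynamical reason for freeness.

Throughout, $\pv H$ is a nontrivial extension-closed pseudovariety of
groups, and $\pv V=\pvo H$ is the pseudovariety of finite semigroups
whose subgroups lie in $\pv H$. We write $G_{\pv V}(X)$ for the
Sch\"utzenberger group of $X$ in the free pro-$\pv V$ semigroup
$\Om AV$. The group $G(X)$ is obtained when $\pv H$ consists of all
finite groups.

A \emph{chart} of an idempotent $e\in\Om AV$ is a strongly connected
finite deterministic automaton, with transition semigroup in $\pv V$,
on which $e$ acts with rank one. The charts of $e$ form an inverse
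system of pointed graphs.

\begin{theorem}\label{t:model}
  Let $A$ be a finite alphabet and $e$ an idempotent of $\Om AV$. The
  maximal subgroup of $\Om AV$ containing $e$ is isomorphic to the
  inverse limit of the pro-$\pv H$ completions of the fundamental
  groups of the charts of $e$.
\end{theorem}

For $e\in J(X)$, the charts are the automata that read every word of
$X$ and are synchronized by one of these words. If $X$ is minimal,
then the Rauzy graphs are cofinal among them, and we recover the
theorem of~\cite{AC16}. In general the Rauzy graphs give a different
group. In Example~\ref{e:trivial}, $G(X)$ is trivial while the Rauzy
graphs give a group that maps onto $\widehat\zz$. So the problem
from~\cite{AC16} has a negative answer.

Our main result is stated in terms of the \emph{asymptotic graph}
$\mathcal A(X)$. Its edges are the orbits of doubly transitive points
of $X$. Each of them joins two vertices, namely the remote past and
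the remote future of the orbit. The \emph{excess} of a finite graph is
its number of edges minus $3/2$ times its number of vertices.

\begin{theorem}\label{t:free}
  Let $X$ be an irreducible shift space. If the finite subgraphs of
  $\mathcal A(X)$ have unbounded excess, then $G_{\pv V}(X)$ is a free
  pro-$\pv H$ group of rank $\aleph_0$.
\end{theorem}

No regularity of the language is assumed, and $X$ may be minimal. It
is enough that a single doubly transitive point be homoclinic to
infinitely many points of $X$. This has the following consequences.

\begin{corollary}\label{c:classes}
  Let $X$ be an irreducible shift space. The group $G_{\pv V}(X)$ is
  free pro-$\pv H$ of rank $\aleph_0$ in each of the following cases:
  \begin{enumerate}
  \item $X$ is a non-periodic coded system;
  \item $X\subseteq\{\ltr0,\ltr1\}^\zz$ is hereditary and has more
    than one point;
  \item $X$ is the support of an ergodic invariant probability measure
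    that is not bilaterally deterministic.
  \end{enumerate}
\end{corollary}

Coded systems~\cite{BH86} include the irreducible sofic shift spaces,
the synchronized systems, the shift spaces with
specification~\cite{Ber88}, the $\beta$-shifts and the Dyck shifts.
Thus (i) contains the freeness theorems of~\cite{Ste10,CS11}. Those
theorems assume that $\pv H$ contains cyclic groups of infinitely many
prime orders, and we do not need this assumption. Case (iii) shows
that a Sch\"utzenberger group can differ from the free group of rank
$\aleph_0$ only if, for every fully supported ergodic measure, almost
every point can be recovered after erasing finitely many letters.

At the other end of the range of complexity lie the shift spaces of
finite alphabet rank, for which~\cite{ACG1} bounds the rank of the
group under a primitivity hypothesis. Without primitivity the rank may
be infinite, but then the group is completely determined.

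\begin{theorem}\label{t:dichotomy}
  Let $X$ be an irreducible shift space with a growing S-adic
  representation of finite alphabet rank. Then $G_{\pv V}(X)$ is
  either finitely generated or free pro-$\pv H$ of rank $\aleph_0$.
\end{theorem}

Several ingredients have earlier sources. Lifting homomorphisms of
maximal subgroups by means of Sch\"utzenberger representations and
wreath products is the method of Rhodes and Steinberg~\cite{RS08}, and
Theorem~\ref{t:model} builds on it. Iwasawa's theorem is the route to
freeness in~\cite{Ste10,CS11} as well. The count that ends the proof
of Proposition~\ref{p:criterion} is in the spirit of the Euler
characteristic estimates for random permutations in~\cite{PP15}.
Bounds on asymptotic points in terms of the alphabet rank, like the
one in Lemma~\ref{l:ends}, are known for minimal shift
spaces~\cite{EM22}. The new step is the use of return words to turn
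asymptotic relations into independent elements of the group.

Sections~\ref{s:dynamics} and~\ref{s:profinite} contain preliminaries.
Theorem~\ref{t:model} is proved in Section~\ref{s:charts}, where we
also compare charts with Rauzy graphs. Section~\ref{s:free}
establishes a freeness criterion and derives Theorem~\ref{t:free} and
Corollary~\ref{c:classes} from it. Section~\ref{s:rank} is devoted to
Theorem~\ref{t:dichotomy}.

\section{Symbolic dynamics}\label{s:dynamics}

We refer to~\cite{LM95} for general background.

\subsection{Basic notions}

Let $A$ be a finite alphabet and $T$ the shift map on $A^\zz$. A
\emph{shift space} is a nonempty closed set $X\subseteq A^\zz$ with
$T(X)=X$. Its \emph{language} $L(X)$ is the set of nonempty finite
factors of its points. We say that $X$ is \emph{irreducible} if for
all $u,v\in L(X)$ there is a word $s$ with $usv\in L(X)$, and
\emph{periodic} if it is a single finite orbit. Two distinct points
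are \emph{homoclinic} if they differ in only finitely many positions.

A \emph{return word} to $z\in L(X)$ is a word $y$ such that $zy$
belongs to $L(X)$, ends with $z$, and has exactly two occurrences of
$z$. We denote by $R_z$ the set of these words. It may be infinite.

A \emph{left ray} is a left infinite word, and a \emph{right ray} is a
right infinite word. Given a left ray $\ell$, a word $u$ and a right
ray $r$, we may form the rays $\ell u$ and $ur$, and the two-sided
word $\ell ur$, which matters to us only up to a shift. A ray is
\emph{transitive} (for $X$) if its set of nonempty factors is $L(X)$.
A point $x\in X$ is \emph{doubly transitive} if both $x(-\infty,0)$
and $x[0,\infty)$ are transitive. Every irreducible shift space has
doubly transitive points.

\begin{lemma}\label{l:rays}
  Let $X$ be irreducible. Each word of $L(X)$ occurs infinitely often
  in each transitive ray. If $X$ is not periodic, then:
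  \begin{enumerate}
  \item no transitive ray is eventually periodic;
  \item if $\ell$ is a transitive left ray, then distinct words $u$
    give distinct rays $\ell u$, and distinct right rays $r$ give
    words $\ell r$ in distinct orbits.
  \end{enumerate}
  The statement dual to \textup{(ii)} holds for right rays.
\end{lemma}

\begin{proof}
  By irreducibility, each word of $L(X)$ occurs as many times as we
  like in a suitable word of $L(X)$. This gives the first assertion.
  If a transitive ray is eventually periodic, then every word of
  $L(X)$ occurs in its periodic part, so $X$ is periodic. A failure of
  (ii) would give $\ell=\ell w$ for a nonempty word $w$,
  contradicting~(i).
\end{proof}

In particular, adding or deleting finitely many letters at the end of
a transitive ray leaves it transitive, provided that its factors stay
in $L(X)$.

\subsection{The asymptotic graph}

Two left rays are \emph{tail-equivalent} if they have the forms
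$\ell u$ and $\ell u'$ for some left ray $\ell$ and words $u,u'$.
Tail-equivalence of right rays is defined dually.

\begin{definition}
  The \emph{asymptotic graph} $\mathcal A(X)$ of an irreducible shift
  space $X$ is the following bipartite graph, in which multiple edges
  are allowed. Its \emph{left} and \emph{right vertices} are the
  tail-equivalence classes of transitive left and right rays,
  respectively. Its edges are the orbits of doubly transitive points.
  The orbit of $x$ joins the class of $x(-\infty,0)$ to the class of
  $x[0,\infty)$.
\end{definition}

For a finite subgraph $\Theta$ of $\mathcal A(X)$, we write
$E(\Theta)$, $V_L(\Theta)$ and $V_R(\Theta)$ for its numbers of edges,
left vertices and right vertices. Its \emph{excess} is
\begin{equation*}
  \exc(\Theta)=E(\Theta)-\tfrac32\bigl(V_L(\Theta)+V_R(\Theta)\bigr).
\end{equation*}
By deleting enough letters, we can choose one ray in each vertex of
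$\Theta$ so that every edge $\beta$ of $\Theta$ is the orbit of a
point
\begin{equation}\label{eq:edges}
  x_\beta=\ell_\beta u_\beta r_\beta,
\end{equation}
where $u_\beta$ is a word and $\ell_\beta,r_\beta$ are the rays chosen
in the ends of $\beta$. We always make such a choice, and identify the
vertices of $\Theta$ with the chosen rays.

\subsection{S-adic representations}

A \emph{directive sequence} is a sequence
$\bsigma=(\sigma_k)_{k\in\nn}$ of homomorphisms
$\sigma_k\from A_{k+1}^+\to A_k^+$, where the $A_k$ are finite
alphabets. Put $\sigma_{0,k}=\sigma_0\circ\cdots\circ\sigma_{k-1}$. We
say that $\bsigma$ is an \emph{S-adic representation} of $X$ if $X$
consists of the points all of whose factors occur in words
$\sigma_{0,k}(a)$ with $k\in\nn$ and $a\in A_k$. The \emph{alphabet
  rank} of $\bsigma$ is $\liminf\card(A_k)$. We call $\bsigma$
\emph{growing} if $\min_{a\in A_k}|\sigma_{0,k}(a)|\to\infty$.

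\begin{lemma}\label{l:cover}
  Suppose that $X$ has a growing S-adic representation of finite
  alphabet rank $n$. For every $m$ there is a set $W$ of at most $n$
  words, each of length at least $m$, such that every point of $X$ is
  a two-sided concatenation of words of $W$.
\end{lemma}

\begin{proof}
  Take $W=\sigma_{0,k}(A_k)$ with $k$ large and $\card(A_k)=n$. All
  sufficiently long words of $L(X)$ are factors of words of $W^+$, and
  the conclusion follows by compactness.
\end{proof}

We call such a set $W$ an \emph{$m$-cover} of $X$.

\section{Profinite semigroups}\label{s:profinite}

Our references for this section are~\cite{Alm05,RS09,RZ10}.

\subsection{Relatively free profinite semigroups}

The free pro-$\pv V$ semigroup $\Om AV$ is compact and metrizable, and
contains $A^+$ as a dense set of isolated points. Its elements are
called \emph{pseudowords}. Since $\pv V$ contains all finite aperiodic
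semigroups, the pseudowords having a given finite word as a prefix, as
a suffix, or as a factor form a clopen set. A bar denotes topological
closure in $\Om AV$. We write $G_e$ for the maximal subgroup
containing an idempotent $e$. It is a metrizable pro-$\pv H$ group.

Let $X\subseteq A^\zz$ be irreducible. The set $\overline{L(X)}$ is
closed under taking factors. Its elements that admit every element of
$\overline{L(X)}$ as a factor form a regular $\green J$-class
$J_{\pv V}(X)$ of $\Om AV$; see~\cite{AC09,CS11}. By compactness, an
element of $\overline{L(X)}$ belongs to $J_{\pv V}(X)$ as soon as it
has every word of $L(X)$ as a factor. The \emph{Sch\"utzenberger
  group} $G_{\pv V}(X)$ is $G_e$, for any idempotent
$e\in J_{\pv V}(X)$.

We recognize free groups by Iwasawa's
theorem~\cite[Corollary~3.5.10]{RZ10}.

\begin{theorem}\label{t:iwasawa}
  Let $G$ be a metrizable pro-$\pv H$ group. Suppose that for all
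  $H,K\in\pv H$ and all continuous onto homomorphisms
  $\rho\from G\to K$ and $\alpha\from H\to K$, there is a continuous
  onto homomorphism $\rho'\from G\to H$ with $\alpha\circ\rho'=\rho$.
  Then $G$ is free pro-$\pv H$ of rank $\aleph_0$.
\end{theorem}

\subsection{Automata and cocycles}

An \emph{automaton} is a finite directed graph whose edges are labeled
by letters, in such a way that edges with the same source have
distinct labels. Words act on the vertices by partial mappings,
written $q\mapsto q\cdot u$. If the semigroup of these mappings
belongs to $\pv V$, then we speak of a \emph{$\pv V$-automaton}, and
the action extends continuously to pseudowords. The \emph{rank} of a
pseudoword is the cardinality of its image. It is at most the rank of
any of its factors. A \emph{morphism} of automata is a homomorphism of
directed graphs that preserves labels.

\begin{lemma}\label{l:cascade}
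  Direct products and strongly connected components of
  $\pv V$-automata are $\pv V$-automata. Moreover, let $\Gamma$ be a
  $\pv V$-automaton with vertex set $Q$, let $M\in\pv V$ be a monoid
  of transformations of a finite set $P$, and let $f$ map the edges of
  $\Gamma$ to $M$. Then
  $(p,q)\cdot a=(p\,f(q,a),\,q\cdot a)$
  defines a $\pv V$-automaton on $P\times Q$.
\end{lemma}

\begin{proof}
  The new transition semigroups divide direct or wreath products of
  members of $\pv V$. Since $\pv H$ is extension-closed, $\pv V$ is
  closed under wreath products~\cite{Eil76}.
\end{proof}

A \emph{cocycle} on a $\pv V$-automaton $\Gamma$ is a mapping $c$ from
the edges of $\Gamma$ to a group $K\in\pv H$. By
Lemma~\ref{l:cascade}, the rule
$(k,q)\cdot a=(k\,c(q,a),\,q\cdot a)$ defines a $\pv V$-automaton
$K\times_c\Gamma$. For a pseudoword $u$ such that $q\cdot u$ is
defined, we define $c(q,u)\in K$ by
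\begin{equation*}
  (1,q)\cdot u=(c(q,u),\,q\cdot u).
\end{equation*}
This value is locally constant in $u$, and
$c(q,uv)=c(q,u)\,c(q\cdot u,v)$. The pullback of $c$ along a morphism
of automata is again denoted $c$.

Suppose that $\Gamma$ is strongly connected and has a base vertex.
Then $c$ induces a homomorphism from the fundamental group
$\pi_1(\Gamma)$ to $K$, and every such homomorphism arises from a
cocycle. Its image is the \emph{holonomy group} $\hol(\Gamma,c)$.
Since closed directed paths at the base vertex generate
$\pi_1(\Gamma)$, the holonomy group is the set of values of $c$ on
these paths. We denote by $\widehat\pi(\Gamma)$ the pro-$\pv H$
completion of $\pi_1(\Gamma)$.

\section{Maximal subgroups as fundamental groups}\label{s:charts}

\subsection{Charts}

Fix an idempotent $e$ of $\Om AV$.

\begin{definition}
  A \emph{chart} of $e$ is a strongly connected $\pv V$-automaton
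  $\Gamma$ in which $e$ has rank one. Its \emph{base vertex}
  $q_\Gamma$ is the vertex in the image of $e$.
\end{definition}

We have $q_\Gamma\cdot e=q_\Gamma$. More generally,
$q_\Gamma\cdot g=q_\Gamma$ for all $g\in G_e$: the left side is
defined because $gg^{-1}=e$, and lies in the image of $e$ because
$g=ge$. Hence every cocycle $c$ on $\Gamma$ with values in $K$ defines
a continuous homomorphism
\begin{equation*}
  \rho_c\from G_e\to K,\qquad \rho_c(g)=c(q_\Gamma,g).
\end{equation*}
Approximating $g$ by words shows that
$\rho_c(G_e)\subseteq\hol(\Gamma,c)$.

A morphism of charts $\Gamma'\to\Gamma$ sends the base vertex to a
vertex fixed by $e$, hence to the base vertex. It is therefore unique
if it exists, and we then say that $\Gamma'$ \emph{refines} $\Gamma$.
Pulling $c$ back to a refinement does not change $\rho_c$. If $e$ has
rank one in a $\pv V$-automaton, then the strongly connected component
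of its image is a chart. Applying this to direct products, we see that
any two charts have a common refinement. So the groups
$\widehat\pi(\Gamma)$, with $\Gamma$ ranging over the charts of $e$ up
to isomorphism, form an inverse system.

\begin{proposition}\label{p:charts}
  The following hold.
  \begin{enumerate}
  \item Every continuous homomorphism from $G_e$ to a group
    $K\in\pv H$ is of the form $\rho_c$, for some cocycle $c$ with
    values in $K$ on some chart of $e$.
  \item For every cocycle $c$ on a chart $\Gamma$, there is a
    refinement $\Gamma'$ of $\Gamma$ such that
    $\hol(\Gamma',c)=\rho_c(G_e)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We first attach a chart to each continuous onto homomorphism
  $\varphi\from\Om AV\to S$ with $S\in\pv V$. Let $f=\varphi(e)$, and
  let $R$ and $G_\varphi$ be the $\green R$-class and the
  $\green H$-class of $f$ in $S$. Make $R$ into an automaton by
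  putting $r\cdot a=r\varphi(a)$ whenever this element lies in $R$.
  This automaton is strongly connected, and $G_\varphi$ acts freely on
  it by left multiplication. The quotient $\Gamma_\varphi$ is a
  $\pv V$-automaton, because the action of a word depends only on its
  image in $S$. If $r$ and $rf$ lie in $R$, then $rf\in G_\varphi$ by
  stability. Hence $\Gamma_\varphi$ is a chart, with base vertex the
  orbit $G_\varphi$.

  Choose a representative $r_q\in R$ of each vertex $q$ of
  $\Gamma_\varphi$, taking $f$ for the base vertex. The equalities
  $r_q\varphi(a)=c_\varphi(q,a)\,r_{q\cdot a}$ define a cocycle
  $c_\varphi$ with values in $G_\varphi$, and $\rho_{c_\varphi}$ is
  the restriction of $\varphi$ to $G_e$.

  By compactness, $G_e$ is the intersection of the clopen sets
  $\varphi^{-1}(G_\varphi)$, which form a downward directed family.
  So, given a continuous homomorphism $\varphi_0$ onto a member of
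  $\pv V$, we can choose $\varphi$ such that $\varphi_0$ factors
  through $\varphi$ and
  \begin{equation}\label{eq:fine}
    \varphi^{-1}(G_\varphi)\subseteq\varphi_0^{-1}(\varphi_0(G_e)).
  \end{equation}

  (i) Let $\rho\from G_e\to K$ be a continuous homomorphism. For a
  suitable $\varphi_0$, it factors through a homomorphism
  $\bar\rho\from\varphi_0(G_e)\to K$. Choose $\varphi$ as
  in~\eqref{eq:fine}. The natural mapping then sends $G_\varphi$ into
  $\varphi_0(G_e)$. Composing $c_\varphi$ with this mapping and with
  $\bar\rho$ gives the required cocycle.

  (ii) Let $\varphi_0$ be the transition homomorphism of
  $K\times_c\Gamma$, and choose $\varphi$ as in~\eqref{eq:fine}. Then
  $S$ acts on $\Gamma$, and $G_\varphi$ fixes $q_\Gamma$. For
  $r\in R$, the vertex $q_\Gamma\cdot r$ is defined, since $r$ is a
  prefix of $f$. Thus $G_\varphi r\mapsto q_\Gamma\cdot r$ is a
  morphism $\Gamma_\varphi\to\Gamma$. Let $u$ label a closed path at
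  the base vertex of $\Gamma_\varphi$. Then $\varphi(eu)\in G_\varphi$,
  so $\varphi_0(eu)=\varphi_0(g)$ for some $g\in G_e$. As
  $\rho_c(e)=1$, we obtain
  $c(q_\Gamma,u)=c(q_\Gamma,eu)=\rho_c(g)$. Hence
  $\hol(\Gamma_\varphi,c)=\rho_c(G_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
  Let $\Gamma$ be a chart and $g\in G_e$. If $(u_k)$ is a sequence of
  words converging to $g$, then for large $k$ the word $u_k$ labels a
  closed path at $q_\Gamma$. Each cocycle $c$ eventually takes the
  value $\rho_c(g)$ on these paths. So their classes converge in
  $\widehat\pi(\Gamma)$, to an element that depends only on $g$. We
  obtain compatible continuous homomorphisms
  $G_e\to\widehat\pi(\Gamma)$, and thus a continuous homomorphism
  \begin{equation*}
    \theta\from G_e\to\Pi=\varprojlim\widehat\pi(\Gamma).
  \end{equation*}
  Each cocycle $c$ on a chart induces a continuous homomorphism
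  $\pi_c\from\Pi\to K$ with $\pi_c\circ\theta=\rho_c$. By
  Proposition~\ref{p:charts}(i), $\theta$ is injective.

  For every refinement $\Gamma'$ of the chart carrying $c$, we have
  $\pi_c(\Pi)\subseteq\hol(\Gamma',c)$.
  Proposition~\ref{p:charts}(ii) then gives
  $\pi_c(\Pi)=\pi_c(\theta(G_e))$. The kernels of the homomorphisms
  $\pi_c$ form a basis of neighborhoods of the identity in $\Pi$.
  Hence the compact subgroup $\theta(G_e)$ is dense, and equals $\Pi$.
\end{proof}

\subsection{Comparison with Rauzy graphs}

Let $X$ be irreducible and $e\in J_{\pv V}(X)$ be idempotent. Since
$e$ is a limit of words of $L(X)$ and has all of them as factors, its
rank in a $\pv V$-automaton is the least rank of a word of $L(X)$.
Therefore the charts of $e$ are the strongly connected
$\pv V$-automata in which every word of $L(X)$ has positive rank and
some word of $L(X)$ has rank one. We call them the \emph{charts of
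  $X$}. In such a chart, every element of $\overline{L(X)}$ has
positive rank.

The \emph{Rauzy graph} of order $m$ has as vertices the words of
length $m$ of $L(X)$. Each word of length $m+1$ of $L(X)$ is an edge,
from its prefix to its suffix, and we label it by its last letter.
Words of length at least $m$ have rank at most one, so the transition
semigroup is aperiodic and the Rauzy graph is a chart of $X$.

Suppose that $X$ is minimal, and let $\Gamma$ be a chart of $X$. For
large $m$, every word of length $m$ of $L(X)$ has rank one in
$\Gamma$. Sending it to its image defines a morphism from the Rauzy
graph of order $m$ to $\Gamma$. So the Rauzy graphs are cofinal, and
Theorem~\ref{t:model} becomes the theorem of~\cite{AC16}, with the
connecting morphisms given by suffixes instead of central factors. The
next example shows that the latter theorem fails without minimality,
for either choice of morphisms and any choice of base vertices.

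\begin{example}\label{e:trivial}
  Let $B$ be an alphabet containing $\ltr0$ but not $\ltr1$, and let
  $A=B\cup\{\ltr1\}$. Let $(s_k)_{k\geq2}$ be a sequence in $B^+$ that
  converges in $\Om AV$, such that the lengths $|s_k|$ are strictly
  increasing and $\ltr0^k$ is a factor of $s_k$. Define
  \begin{equation*}
    z_2=\ltr1,\qquad y_k=z_ks_k,\qquad z_{k+1}=y_k^{\,k!-1}z_k.
  \end{equation*}
  Since $z_ks_kz_k$ is a factor of $z_{k+1}$, the factors of the words
  $z_k$ form the language of an irreducible shift space $X$.

  This shift space has a fixed point, so each Rauzy graph has a loop.
  The length of paths therefore defines compatible homomorphisms from
  the fundamental groups of the Rauzy graphs onto $\zz$. By
  compactness, the inverse limit of their profinite completions maps
  onto $\widehat\zz$.

  We claim that $G_{\pv V}(X)$ is trivial. Let $\varphi$ be a
  continuous homomorphism from $\Om AV$ to a finite semigroup. For
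  large $k$ we have $\varphi(s_{k+1})=\varphi(s_k)$, so
  $\varphi(y_{k+1})=\varphi(y_k)^{k!}$ is the idempotent power of
  $\varphi(y_k)$. Hence $(y_k)$ converges to an idempotent $e$, which
  lies in $J_{\pv V}(X)$. Fix $k$ such that
  $\varphi(z_ks_j)=\varphi(e)$ for all $j\geq k$.

  Each $z_j$ with $j>k$ has the form
  $z_ks_{j_1}z_k\cdots s_{j_t}z_k$ with all $j_i\geq k$. It has no
  occurrences of $z_k$ besides the displayed ones, because $z_k$
  begins and ends with $\ltr1$ and its factors in $B^+$ are shorter
  than $s_k$. So every word of $L(X)$ other than $z_k$ that begins and
  ends with $z_k$ has image $\varphi(ez_k)$. Now write $e=z_kt$ and
  let $g\in G_e$. The pseudoword $gz_k$ is a factor of $g=ge$, so it
  belongs to $\overline{L(X)}$. It is not a word, and it begins and
  ends with $z_k$. Thus $\varphi(gz_k)=\varphi(ez_k)$, and multiplying
  by $\varphi(t)$ gives $\varphi(g)=\varphi(e)$. As $\varphi$ is
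  arbitrary, $g=e$.

  We may take $B=\{\ltr0\}$ and $s_k=\ltr0^{k!}$. We may also take
  $\card(B)=2$ and arrange, by passing to a convergent subsequence,
  that $s_k$ contains every word of $B^k$. Then $X$ contains the full
  shift $B^\zz$. So neither positive entropy nor a large supply of
  homoclinic points forces freeness, and the restriction to transitive
  rays in the definition of $\mathcal A(X)$ is essential.
\end{example}

\section{Free Sch\"utzenberger groups}\label{s:free}

In this section $X$ is an irreducible shift space, $e$ is an
idempotent of $J_{\pv V}(X)$, and $G=G_e$.

\subsection{Bridges}

\begin{definition}
  Let $z\in L(X)$. A \emph{$z$-bridge} is a triple $(\ell,y,r)$, where
  $\ell$ is a transitive left ray ending with $z$, $r$ is a transitive
  right ray, and $y\in\overline{R_z}$, such that
  $\ell'yr'\in\overline{L(X)}$ for every finite suffix $\ell'$ of
  $\ell$ and every finite prefix $r'$ of $r$. We call $y$ the
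  \emph{middle} of the bridge.

  A \emph{system} of $z$-bridges is a finite set $\mathcal B$ of
  $z$-bridges with pairwise distinct middles. Its \emph{surplus} is
  $\card(\mathcal B)$ minus the number of distinct rays, left or
  right, that appear in its members.
\end{definition}

Both Theorem~\ref{t:free} and Theorem~\ref{t:dichotomy} rest on the
following criterion.

\begin{proposition}\label{p:criterion}
  Suppose that for every $w_0\in L(X)$ and every $N\in\nn$ there are a
  word $z\in L(X)$ containing $w_0$ and a system of $z$-bridges with
  surplus at least $N$. Then $G$ is free pro-$\pv H$ of rank
  $\aleph_0$.
\end{proposition}

\begin{proof}
  Let $\rho\from G\to K$ and $\alpha\from H\to K$ be as in
  Theorem~\ref{t:iwasawa}, and let $U=\ker\alpha$. By
  Proposition~\ref{p:charts}(i), $\rho=\rho_c$ for a cocycle $c$ on a
  chart $\Gamma$. Choose a cocycle $\tilde c$ on $\Gamma$ with values
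  in $H$ such that $\alpha\circ\tilde c=c$. By hypothesis, there are a
  word $z\in L(X)$ of rank one in $\Gamma$ and a system $\mathcal B$
  of $z$-bridges with surplus at least $|H|$. Write
  $\beta=(\ell_\beta,y_\beta,r_\beta)$ for $\beta\in\mathcal B$. Let
  $q$ be the vertex in the image of $z$.

  \smallskip
  \emph{A family of lifts.} Choose a continuous homomorphism
  $\psi\from\Om AV\to S$, with $S\in\pv V$, that separates the middles
  $y_\beta$. Define an automaton $\Delta$ on $A^{|z|}\times S^1$ as
  follows. If $v'$ is the suffix of length $|z|$ of $va$, then
  \begin{equation*}
    (v,s)\cdot a=
    \begin{cases}
      (z,1)&\text{if }v'=z,\\
      (v',s\psi(a))&\text{otherwise}.
    \end{cases}
  \end{equation*}
  The first coordinate is an aperiodic automaton. On the second
  coordinate we apply right multiplications and constant mappings,
  which form a monoid in $\pv V$. So $\Delta$ is a $\pv V$-automaton
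  by Lemma~\ref{l:cascade}. In it, every word is defined everywhere,
  and the image of $z$ is $\{(z,1)\}$. Hence $e$ has rank one in
  $\Gamma\times\Delta$. Let $\Gamma'$ be the corresponding chart. In
  $\Gamma'$, the image of $z$ is the single vertex $q'=(q,(z,1))$, and
  every element of $\overline{R_z}$ fixes $q'$.

  For $\nu=(\nu_\beta)\in U^{\mathcal B}$, define a cocycle $c_\nu$ on
  $\Gamma'$. On the edge with source $(p,(v,s))$ and label $a$, its
  value is $\tilde c(p,a)\,\nu_\beta$ if $va$ ends with $z$ and
  $s\psi(a)=\psi(y_\beta)$ for some $\beta\in\mathcal B$. Otherwise
  its value is $\tilde c(p,a)$. Then $\alpha\circ\rho_{c_\nu}=\rho$,
  so it suffices to find $\nu$ for which the subgroup
  $H_\nu=\rho_{c_\nu}(G)$ equals $H$.

  When a return word $y$ to $z$ is read from $q'$, only its last
  letter completes an occurrence of $z$. So
  $c_\nu(q',y)=\tilde c(q,y)\,\nu_\beta$ if $\psi(y)=\psi(y_\beta)$.
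  By continuity,
  \begin{equation}\label{eq:value}
    c_\nu(q',y_\beta)=h_\beta\nu_\beta,
    \qquad\text{where }h_\beta=\tilde c(q,y_\beta)
    \text{ does not depend on }\nu.
  \end{equation}

  \smallskip
  \emph{The constraint imposed by the bridges.} We claim that for each
  $\nu$ there are elements $a_\ell,b_r\in H$, indexed by the left rays
  $\ell$ and the right rays $r$ appearing in $\mathcal B$, such that
  \begin{equation}\label{eq:constraint}
    a_{\ell_\beta}\,h_\beta\nu_\beta\,b_{r_\beta}\in H_\nu
    \qquad\text{for all }\beta\in\mathcal B.
  \end{equation}
  By Proposition~\ref{p:charts}(ii), there is a refinement $\Gamma''$
  of $\Gamma'$ with $\hol(\Gamma'',c_\nu)=H_\nu$. Being transitive,
  each left ray $\ell$ has a suffix $\ell'$ that ends with $z$ and has
  rank one in $\Gamma''$. Its image $p_\ell$ lies over $q'$. Let
  $a_\ell$ be the value of $c_\nu$ on a path from the base vertex of
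  $\Gamma''$ to $p_\ell$. Likewise, each right ray $r$ has a prefix
  $r'$ of rank one in $\Gamma''$, with image $p_r$. Let $b_r$ be
  $c_\nu(q',r')$ multiplied on the right by the value of $c_\nu$ on a
  path from $p_r$ to the base vertex.

  If $(\ell,y,r)\in\mathcal B$, then $\ell'yr'$ has positive rank in
  $\Gamma''$, and so $p_\ell\cdot yr'=p_r$. Replacing $y$ by a
  sufficiently close word, we obtain a closed path at the base vertex
  on which $c_\nu$ has value $a_\ell\,c_\nu(q',y)\,b_r$. In view
  of~\eqref{eq:value}, this proves the claim.

  \smallskip
  \emph{Counting.} Each $H_\nu$ is mapped onto $K$ by $\alpha$. Let
  $M$ be a proper subgroup of $H$ with $\alpha(M)=K$, and put
  $k=[H:M]=[U:U\cap M]$, so that $k\geq2$. Let $t$ be the number of
  rays appearing in $\mathcal B$. When $H_\nu=M$,
  condition~\eqref{eq:constraint} depends only on the cosets $Ma_\ell$
  and $b_rM$, for which there are $k^t$ choices. Fix such a choice.

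  If $\nu_\beta$ and $\nu'_\beta$ both satisfy the condition indexed
  by $\beta$, then $a_{\ell_\beta}h_\beta$ conjugates
  $\nu_\beta(\nu'_\beta)^{-1}$ into $U\cap M$. So there are at most
  $|U|/k$ possibilities for each $\nu_\beta$. The proportion of tuples
  $\nu$ with $H_\nu=M$ is therefore at most
  \begin{equation*}
    k^{\,t-\card(\mathcal B)}\leq2^{-|H|}.
  \end{equation*}
  Since $H$ has fewer than $2^{|H|}$ proper subgroups, $H_\nu=H$ for
  some $\nu$.
\end{proof}

\subsection{From the asymptotic graph to bridges}

We now assume that $X$ is not periodic. Given a finite subgraph
$\Theta$ of $\mathcal A(X)$, we use the notation
of~\eqref{eq:edges}. For $w_0\in L(X)$, let $p_{w_0}(m)$ be the number
of words of length $m$ in $L(X)$ that contain $w_0$.

\begin{lemma}\label{l:complexity}
  If the finite subgraphs of $\mathcal A(X)$ have unbounded excess,
  then $p_{w_0}(m)/m\to\infty$ for every $w_0\in L(X)$.
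\end{lemma}

\begin{proof}
  Let $\Theta$ be a finite subgraph without isolated vertices, and let
  $r$ be a right vertex of degree $d$. The $d$ left rays
  $\ell_\beta u_\beta$ with $r_\beta=r$ are distinct. For each finite
  suffix $v$ of one of them, let $d(v,r)$ be the number of letters $a$
  such that $av$ is a suffix of one of them. Then
  $\sum_v(d(v,r)-1)=d-1$.

  Consider the finitely many pairs $(v,r)$ with $d(v,r)\geq2$. The
  corresponding rays $vr$ are pairwise distinct, by
  Lemma~\ref{l:rays} and because distinct vertices are not
  tail-equivalent. For large $m$, their prefixes of length $m$ are
  pairwise distinct and contain $w_0$, and the prefix of $vr$ has at
  least $d(v,r)$ one-letter left extensions in $L(X)$. Every other
  word of $L(X)$ has at least one. Hence, for all large $m$,
  \begin{equation*}
    p_{w_0}(m+1)-p_{w_0}(m)\geq E(\Theta)-V_R(\Theta)\geq\exc(\Theta).
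  \end{equation*}
  Removing isolated vertices does not decrease the excess, so the
  result follows.
\end{proof}

An occurrence of a word in $x_\beta=\ell_\beta u_\beta r_\beta$ is
\emph{central} if it lies neither inside $\ell_\beta$ nor inside
$r_\beta$.

\begin{lemma}\label{l:surplus}
  Let $\Theta$ be a finite subgraph of $\mathcal A(X)$. If
  $z\in L(X)$ is sufficiently long and has no central occurrence in
  any of the points $x_\beta$, then there is a system of $z$-bridges
  with surplus at least $\exc(\Theta)$.
\end{lemma}

\begin{proof}
  Write each left vertex as $\ell=\ell^\circ s_\ell$, where
  $\ell^\circ$ ends with the last occurrence of $z$ in $\ell$. Write
  each right vertex as $r=t_rr^\circ$, where $t_r$ is the shortest
  prefix of $r$ that ends with $z$. As there are no central
  occurrences,
  \begin{equation*}
    y_\beta=s_{\ell_\beta}u_\beta t_{r_\beta}
  \end{equation*}
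  is a return word to $z$, and
  $(\ell_\beta^\circ,y_\beta,r_\beta^\circ)$ is a $z$-bridge. These
  bridges involve at most $V_L(\Theta)+V_R(\Theta)$ rays. Different
  edges may give the same middle, but we claim that there are at least
  $E(\Theta)-V_L(\Theta)$ distinct words $y_\beta$.

  Edges with the same left end have distinct rays $u_\beta r_\beta$.
  Choose $D\geq1$ so that the prefixes of length $D$ already
  distinguish these rays, at each left vertex. Distinct left vertices
  $\ell,\ell'$ are not tail-equivalent. So, if $m=|z|$ is large
  enough, then $m\geq D$ and the suffix of length $m$ of $\ell$ has no
  occurrence in $\ell'$ that is followed by fewer than $D$ letters.
  Since $zs_\ell$ is a suffix of $\ell$ and $zs_{\ell'}$ is a suffix
  of $\ell'$, it follows that
  \begin{equation}\label{eq:gap}
    \text{if $\ell\neq\ell'$ and $s_\ell$ is a prefix of $s_{\ell'}$,
      then $|s_{\ell'}|\geq|s_\ell|+D$.}
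  \end{equation}
  In particular, the words $s_\ell$ are pairwise distinct. Let
  $\mathcal S$ be the set of these words.

  Call an edge $\beta$ \emph{good} if $s_{\ell_\beta}$ is the longest
  prefix of $y_\beta$ in $\mathcal S$. If $\beta$ is good, then
  $y_\beta$ determines $\ell_\beta$. It also determines the prefix
  $u_\beta t_{r_\beta}$ of $u_\beta r_\beta$, which has length at
  least $D$, and hence it determines $\beta$. So good edges have
  distinct middles.

  If $\beta$ is not good, let $s_{\ell'}$ be the shortest prefix of
  $y_\beta$ in $\mathcal S$ that is longer than $s_{\ell_\beta}$. Then
  $s_{\ell_\beta}$ is the longest proper prefix of $s_{\ell'}$ in
  $\mathcal S$, so $\ell'$ determines $\ell_\beta$. By~\eqref{eq:gap},
  $\ell'$ also determines the first $D$ letters of $u_\beta r_\beta$,
  and hence $\beta$. So at most $V_L(\Theta)$ edges are not good,
  which proves the claim.

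  The mirror image of this argument, applied to the words $zy_\beta$,
  shows that there are also at least $E(\Theta)-V_R(\Theta)$ distinct
  middles. Keeping one bridge for each middle, we get a system with
  surplus at least
  \begin{equation*}
    E(\Theta)-\min\{V_L(\Theta),V_R(\Theta)\}-V_L(\Theta)-V_R(\Theta)
    \geq\exc(\Theta).\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
  The asymptotic graph of a periodic shift space has one edge, so $X$
  is not periodic. Let $w_0\in L(X)$ and $N\in\nn$, and choose
  $\Theta$ with $\exc(\Theta)\geq N$. At most
  $\sum_\beta(m+|u_\beta|)$ words of length $m$ have a central
  occurrence in one of the points $x_\beta$. By
  Lemma~\ref{l:complexity}, for every large $m$ there is a word
  $z\in L(X)$ of length $m$ that contains $w_0$ and has no such
  occurrence. Lemma~\ref{l:surplus} then provides a system of
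  $z$-bridges with surplus at least $N$, and
  Proposition~\ref{p:criterion} applies.
\end{proof}

\subsection{Applications}

The hypothesis of Theorem~\ref{t:free} is most easily checked in one
of the following two forms.

\begin{corollary}\label{c:two}
  Let $X$ be a non-periodic irreducible shift space. Each of the
  following conditions implies that $G_{\pv V}(X)$ is free pro-$\pv H$
  of rank $\aleph_0$:
  \begin{enumerate}
  \item for every $N$ there are transitive rays $\ell,r$ and $N$
    distinct words $u$ such that $\ell ur\in X$;
  \item there are distinct transitive left rays $\ell_1,\ell_2$ and
    infinitely many transitive right rays $r$ such that $\ell_1r$ and
    $\ell_2r$ belong to $X$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (i) By Lemma~\ref{l:rays}, the points $\ell ur$ give $N$ distinct
  edges between the same two vertices. They form a subgraph of excess
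  $N-3$.

  (ii) Take $N$ of the rays $r$, and let $\Theta$ be formed by the
  orbits of the corresponding points $\ell_ir$ and their ends.
  Consider a right vertex containing exactly $k$ of the $N$ rays. By
  Lemma~\ref{l:rays}, these rays give $k$ distinct edges with $\ell_1$
  and $k$ distinct edges with $\ell_2$. Suppose that the two sets of
  edges coincide. Then, up to exchanging $\ell_1$ and $\ell_2$, we
  have $\ell_2=\ell_1w$ for a nonempty word $w$. By
  Lemma~\ref{l:rays} again, our finite set of $k$ rays is stable under
  $r\mapsto wr$. It then contains a periodic ray, which is impossible.
  So the vertex has degree at least $k+1$. Since $k+1-\frac32\geq k/2$
  and $V_L(\Theta)\leq2$, we get $\exc(\Theta)\geq N/2-3$.
\end{proof}

Condition (i) holds whenever a doubly transitive point is homoclinic
to infinitely many points of $X$. Condition (ii) arises naturally for
minimal shift spaces, where every ray of a point is transitive. For
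instance, let $\bsigma$ be a primitive directive sequence whose
profinite image, in the sense of~\cite{ACG1}, is a simple semigroup.
By~\cite[Section~7]{ACG1}, this means that the set
$\bigcap_k\sigma_{0,k}(A_k^\zz)$ of limit words is contained in the
shift space. That set is the product of a set of left rays and a set
of right rays. If the first has at least two elements and the second
is infinite, then the Sch\"utzenberger group is free of rank
$\aleph_0$.

We recall the notions used in Corollary~\ref{c:classes}. A shift space
is \emph{coded} if its language is the set of factors of $C^+$, for
some set $C\subseteq A^+$. A shift space over $\{\ltr0,\ltr1\}$ is
\emph{hereditary} if it is stable under changing letters $\ltr1$ into
$\ltr0$. An invariant measure is \emph{bilaterally
  deterministic}~\cite{OW75} if, for every $n$, the block $x[-n,n]$ is
almost surely a function of the remaining coordinates of $x$.

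\begin{proof}[Proof of Corollary~\ref{c:classes}]
  (i) Let $\ell$ and $r$ be infinite concatenations of words of $C$ in
  which every word of $C^+$ occurs. These rays are transitive, and
  $\ell ur\in X$ for all $u\in C^+$. Corollary~\ref{c:two}(i) applies.

  In the other two cases we find a doubly transitive point that is
  homoclinic to infinitely many points of $X$. In particular, $X$ is
  not periodic, and Corollary~\ref{c:two}(i) applies again.

  (ii) A doubly transitive point has infinitely many letters $\ltr1$,
  and any one of them may be changed into $\ltr0$.

  (iii) Let $\mu$ be the measure. Let $Y_n$ be the closed set of
  points $x\in X$ that agree outside $[-n,n]$ with some other point of
  $X$. If all the sets $Y_n$ were null, then $\mu$ would be
  bilaterally deterministic. So $\mu(Y_n)>0$ for some $n$. By
  ergodicity, almost every $x$ is doubly transitive and satisfies
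  $T^kx\in Y_n$ for infinitely many $k$. Such a point can be modified,
  within $X$, on each of infinitely many disjoint intervals.
\end{proof}

Case (iii) covers every ergodic process of entropy $h>0$ for which the
mutual information $I$ between past and future is finite. Indeed, the
conditional entropy of a block of length $k$, given all other
coordinates, is at least $kh-I$, which is positive for large $k$.

\section{Shift spaces of finite alphabet rank}\label{s:rank}

In this section $X$ is an irreducible shift space with a growing
S-adic representation of finite alphabet rank $n$. As before, $G=G_e$
for an idempotent $e\in J_{\pv V}(X)$. If $X$ is periodic, then its
Rauzy graphs of large order are cycles, and $G$ is procyclic by
Theorem~\ref{t:model}. We therefore assume that $X$ is not periodic.

\subsection{Markers}

Call $w\in L(X)$ a \emph{marker} if every point of $X$ that contains
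$w$ contains all words of $L(X)$. A word of $L(X)$ containing a marker
is a marker.

\begin{lemma}\label{l:marker}
  There is a marker.
\end{lemma}

\begin{proof}
  Otherwise, irreducibility provides words $z_0,z_1,\ldots$ of $L(X)$,
  each a factor of the next, and points $x_i\in X$ containing $z_i$
  but not $z_{i+1}$. Let $W$ be an $m$-cover with $m\geq|z_{n^2}|$.
  For $0\leq i\leq n^2$, a factorization of $x_i$ over $W$ has two
  consecutive words whose product contains $z_i$ but not $z_{i+1}$.
  These $n^2+1$ pairs of words of $W$ are distinct, which is
  impossible.
\end{proof}

For a marker $w$, let $Z_w=\overline{R_w}\setminus A^+$. Its elements
are the limits of sequences of return words to $w$ whose lengths tend
to infinity.

\begin{lemma}\label{l:ends}
  Let $w$ be a marker. Every finite subset $Y$ of $Z_w$ is the set of
  middles of a system of $w$-bridges with surplus at least
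  $\card(Y)-2n^4$.
\end{lemma}

\begin{proof}
  Among the points $x\in X$ with $x[-|w|,0)=w$, let $F^-$ consist of
  those where this is the last occurrence of $w$, and $F^+$ of those
  where it is the first.

  We claim that each of these sets has at most $n^4$ elements. Let
  $m\geq|w|$, and factor $x\in F^-$ over an $m$-cover $W$. Let
  $v_0,v_1,v_2,v_3$ be consecutive words of the factorization such
  that the last occurrence of $w$ begins in $v_1$. It is then the last
  occurrence of $w$ in $v_0v_1v_2v_3$. So these four words determine
  $x[-m,m)$. As $m$ is arbitrary, $\card(F^-)\leq n^4$. The argument
  for $F^+$ is dual.

  For $x\in F^-$, the ray $x(-\infty,0)$ is transitive. Indeed, each
  $v\in L(X)$ is a prefix of a word $vsw\in L(X)$. This word occurs in
  $x$ because $w$ is a marker, and the occurrence must lie in
  $x(-\infty,0)$. Dually, $x[0,\infty)$ is transitive for $x\in F^+$.

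  Now let $y\in Z_w$ be the limit of return words $y_k$. Choose
  $x_k\in X$ with $x_k[-|w|,|y_k|)=wy_k$. Passing to a subsequence, we
  may assume that $x_k\to x$ and $T^{|y_k|}x_k\to x'$. Then $x\in F^-$
  and $x'\in F^+$, and $(x(-\infty,0),\,y,\,x'[0,\infty))$ is a
  $w$-bridge. All these bridges together involve at most $2n^4$ rays.
\end{proof}

\subsection{The dichotomy}

It remains to bound the rank of $G$ when the sets $Z_w$ are small.

\begin{proposition}\label{p:fg}
  Suppose that there are $w_0\in L(X)$ and $b\in\nn$ such that
  $\card(Z_w)\leq b$ for every marker $w$ containing $w_0$. Then $G$
  has rank at most $n^4(b+1)+4\log_2n$.
\end{proposition}

\begin{proof}
  Let $\rho\from G\to K$ be a continuous homomorphism onto a finite
  group. It suffices to bound the number of generators of $K$. Write
  $\rho=\rho_c$, for a cocycle $c$ with values in $K$ on a chart
  $\Gamma$. Choose a marker $w$ that contains $w_0$ and has rank one
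  in $\Gamma$, with image $q$.

  By compactness, there is $m\geq|w|$ such that $c(q,y)$ takes at most
  $b$ values as $y$ ranges over the return words to $w$ of length at
  least $m$. If $X$ is minimal, we also take $m$ so large that every
  word of length $m$ of $L(X)$ contains $w$. Let $W$ be an $m$-cover,
  and let $\lambda$ be the greatest length of a word of $W$. Fix a
  doubly transitive point $x$ with $x[-|w|,0)=w$, and a factorization
  $\cdots v_0v_1v_2\cdots$ of $x$ over $W$. For $i\geq0$, put
  $h(i)=c(q,x[0,i))$.

  \smallskip
  \emph{A subgroup with few generators.} Consider the occurrences
  $x[i-|w|,i)$ of $w$ with $i\geq0$. If such an occurrence begins in
  $v_j$, its \emph{type} consists of the words $v_j,v_{j+1}$ and its
  position in $v_j$. Call the type \emph{initial}, respectively
  \emph{terminal}, if no earlier, respectively later, occurrence of
  $w$ begins in $v_j$. These properties depend only on the type, and
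  there are at most $n^2$ types of each kind.

  Form a finite connected graph $\Lambda$ whose vertices are the
  types. For each two consecutive occurrences, with return word $y$,
  draw an edge from the type of the first to the type of the second,
  with value $c(q,y)$. Identify edges that have the same source,
  target and value. A type that is not terminal is the source of
  exactly one edge. An edge leaving a terminal type ends at an initial
  type, and at most $b+1$ edges join two such types. Indeed, if the
  two occurrences begin in adjacent words of the factorization, then
  the two types determine $y$, and otherwise $|y|\geq m$. So the
  fundamental group of $\Lambda$ has rank at most $n^4(b+1)$.

  Let $K'$ be the image in $K$ of this fundamental group, based at the
  type of the occurrence with $i=0$. It has at most $n^4(b+1)$
  generators. If the occurrences ending at $i$ and $i'$ have the same
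  type, then $h(i)\in K'h(i')$.

  \smallskip
  \emph{A word with few positions.} We claim that there are a word
  $u\in L(X)$ and at most $n^2$ pairs, each formed by an occurrence of
  $w$ in $u$ and a type, with the following property. For every
  occurrence of $u$ in $x[0,\infty)$, there is one of these pairs
  whose occurrence of $w$ has, in $x$, the indicated type.

  Suppose first that $X$ is not minimal. Then some point omits $w$. By
  irreducibility, there is a word $u=wv\in L(X)$ with
  $|v|\geq\lambda$ in which $w$ occurs only as a prefix. In every
  occurrence of $u$, this prefix has terminal type, which proves the
  claim in this case.

  Suppose now that $X$ is minimal. Since $X$ is infinite, some word of
  $L(X)$ has least period greater than $\lambda$. By the Critical
  Factorization Theorem~\cite[Theorem~8.2.1]{Lot83}, this word has a
  cut at which the local period equals the least period. Extend the
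  word by $\lambda$ letters on both sides, to obtain $u\in L(X)$. Then
  $u$ has no square $ss$ with $0<|s|\leq\lambda$ centered at the cut.

  In an occurrence of $u$, the letter after the cut lies in some
  $v_j$, and this $v_j$ lies inside $u$. The word $v_j\in W$
  determines the position of that letter in it. Indeed, if positions
  $o<o'$ were both possible for a word $v\in W$, then the square of
  $v[o,o')$ would be centered at the cut. So the words $v_j,v_{j+1}$
  determine both the position in $u$ and the type of the first
  occurrence of $w$ in $v_j$. This proves the claim.

  \smallskip
  \emph{The index of the subgroup.} Let $D$ be the set of values
  $h(i)$ such that $u$ is a suffix of $x[0,i)$. By the claim, $D$ is
  contained in at most $n^2$ right cosets of $K'$.

  Since $u$ contains $w$, it has rank one in $\Gamma$. Let $p$ be its
  image, and write $e=sut$ with $s,t\in(\Om AV)^1$. Then
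  $q_\Gamma\cdot su=p$ and $p\cdot t=q_\Gamma$. For $g\in G$, the
  pseudoword $utgsu$ is a factor of $g=ege$, so it lies in
  $\overline{L(X)}$. Moreover,
  \begin{equation*}
    c(p,tgsu)=c(p,t)\,\rho(g)\,c(q_\Gamma,su),
  \end{equation*}
  and the right side ranges over all of $K$. Approximating by words,
  we find for each $k\in K$ a word $uv\in L(X)$ that ends with $u$ and
  satisfies $c(p,v)=k$. This word occurs in $x[0,\infty)$, so
  $k\in D^{-1}D$. Hence $K=D^{-1}D$, which gives $[K:K']\leq n^4$.
  Therefore $K$ is generated by $K'$ and at most $4\log_2n$ further
  elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
  If the hypothesis of Proposition~\ref{p:fg} holds, then $G$ is
  finitely generated. Otherwise, every $w_0\in L(X)$ is contained in
  markers $w$ for which $Z_w$ has arbitrarily large finite subsets. By
  Lemma~\ref{l:ends} and Proposition~\ref{p:criterion}, $G$ is then
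  free pro-$\pv H$ of rank $\aleph_0$.
\end{proof}

If $X$ is minimal, then all the sets $Z_w$ are empty, so the first
alternative holds. The bound in Proposition~\ref{p:fg} is much weaker
than the sharp bounds that~\cite[Section~11]{ACG1} obtains for
saturating primitive directive sequences. For non-minimal shift
spaces, both alternatives occur already in alphabet rank two.

\begin{example}
  The shift space of Example~\ref{e:trivial} with $s_k=\ltr0^{k!}$ has
  trivial Sch\"utzenberger group. It has a growing representation of
  alphabet rank two, in which the two words of level $k\geq2$ are
  $z_k$ and $s_k$.

  On the other hand, let $X$ be the irreducible shift space of the
  Cantor substitution
  \begin{equation*}
    \sigma\from\ltr0\mapsto\ltr{000},\quad\ltr1\mapsto\ltr{101},
  \end{equation*}
  and let $\pv H$ consist of all finite groups. Each word of $L(X)$ is
  a factor of $w=\sigma^k(\ltr1)$ for all large $k$, and $w$ is then a
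  marker. The words $\ltr0^{3^j}w$ with $j\geq k$ are return words to
  $w$. Their lengths have infinitely many cluster points in the
  $2$-adic integers, so $Z_w$ is infinite. By the proof of
  Theorem~\ref{t:dichotomy}, $G(X)$ is free of rank $\aleph_0$.
\end{example}

Theorem~\ref{t:free} gives a sufficient condition for freeness, and we
have not obtained a dynamical condition that is both necessary and
sufficient in general. We also do not know whether the constant $3/2$
in the definition of excess is optimal. It is needed only because
distinct edges may give the same return word in
Lemma~\ref{l:surplus}.

\begin{problem}
  Let $X$ be an irreducible shift space such that the Euler
  characteristics of the finite subgraphs of $\mathcal A(X)$ are not
  bounded below. Is $G(X)$ free of rank $\aleph_0$?
\end{problem}

\end{document}
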